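\documentclass[aps,pre]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{\bf The spectral edge and the nature of the ordered phase in
orthogonally invariant spin glass models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ising spin glasses with an $O(N)$ invariant interaction matrix are studied
when the density of eigenvalues behaves as $(\lambda_+-\lambda)^\gamma$ at its
upper edge. The known variational formula for the free energy is analyzed
rigorously, with no ansatz on the order parameter. For $\gamma<1/3$ the
transition is always discontinuous. Just below a continuous transition, replica
symmetry is fully broken if $1/3<\gamma\le1$, and for $\gamma<1$ the Parisi
function is $x(q)\propto q^{(3\gamma-1)/(1-\gamma)}$. The breaking is
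asymptotically one step if $\gamma=1/3$. If $\gamma>1$ the ordered phase is
exactly replica symmetric and the spins condense at the spectral edge. All these
cases occur for the densities proportional to $(1-\lambda^2)^\gamma$.
\end{abstract}
\maketitle

\section{Introduction}

Fully connected Ising spin glasses are known to leave the paramagnetic phase in
two ways. In the Sherrington-Kirkpatrick (SK) model \cite{sk} the overlap grows
continuously from zero and replica symmetry is fully broken \cite{parisi}. In the
random orthogonal model \cite{rom} the replica method predicts a jump of the
overlap, as in mean-field theories of structural glasses. Both models have pair
interactions and statistically isotropic eigenvectors, so the difference comes
from the eigenvalues. In this paper we determine which kinds of order a given
spectral edge permits.

We consider $N$ Ising spins with Hamiltonian
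\begin{equation}
H=-\frac12\sum_{ij}J_{ij}S_iS_j,\qquad J={\cal O}^T\Lambda{\cal O},
\end{equation}
where ${\cal O}$ is Haar distributed on $O(N)$ and $\Lambda$ is diagonal. The
empirical law of the eigenvalues $\lambda_i$ converges to a compactly supported
law $\rho$, and the extreme eigenvalues converge to the edges of its support.
Independent draws from $\rho$ satisfy these conditions almost surely. Near the
upper edge $\lambda_+$ we assume that $\rho$ has a density with
\begin{equation}\label{edge}
\rho(\lambda)\sim A(\lambda_+-\lambda)^\gamma,\qquad A>0,\quad\gamma>-1 .
\end{equation}
We write
\begin{equation}
g_j(s)=\int\frac{\rho(d\lambda)}{(\lambda_++s-\lambda)^j},\qquad \beta_c=g_1(0).
\end{equation}
Thus $\beta_c$ is the critical inverse temperature of the spherical model with the
same matrix \cite{ktj}. It is finite exactly when $\gamma>0$.

Cherrier, Dean and Lef\`evre \cite{cdl} proposed, from a replica calculation, to
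classify these models by $\gamma$. They found that $\gamma\le0$ leads to a
structural glass transition, and that for $\gamma>0$ a classical spin glass
transition is possible at $\beta_c$. They noted that a discontinuous transition
might come first. The replica symmetric free energy has since been proved at high
temperature \cite{bs,fw,fmww}, and a recent preprint of OpenAI \cite{oai} proves a
variational formula valid at all temperatures. That formula is our starting point.
It gives the free energy as an infimum over overlap distributions, and the nature
of the phase has to be extracted from the minimizer, which we call a Parisi measure.
For Gaussian models the general properties of Parisi measures were established in
\cite{ac1,ac2}. Full replica symmetry breaking in the SK model, where $\gamma=1/2$,
was proved by Zhou near the transition \cite{zhou} and by Lopatto at all lower
temperatures \cite{lopatto}. We know of no description of the Parisi measure, even
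a heuristic one, as a function of $\gamma$.

We shall show that the important values of the exponent are $\gamma=1/3$ and
$\gamma=1$. Let $P(\beta)=\lim N^{-1}\E\ln(2^{-N}\sum_Se^{-\beta H})$, let
$P_0(\beta)$ be its annealed counterpart, and let $\beta_K$ be the first point beyond
which they differ. For a Parisi measure $\zeta$ put $x(q)=\zeta([0,q])$, and let
$q_\beta$ be the largest point of its support. The transition is called
\emph{continuous} if $q_\beta\to0$ as $\beta\downarrow\beta_K$, and
\emph{discontinuous} if $q_\beta$ stays bounded away from zero, in each case for
every choice of Parisi measures. Set $\tau=1-\beta_c/\beta$ and, for $0<\gamma<1$,
\begin{equation}
a=\frac{\pi A}{\sin\pi\gamma},\qquad \theta=\frac{3\gamma-1}{1-\gamma},\qquad
L=\frac{\beta_c}{1-\gamma}\left(\frac{2a\gamma}{\beta_c^2}\right)^{1/(1-\gamma)} .
\end{equation}

\begin{theorem}\label{T1}
(a) If $\gamma<1/3$, or if $\gamma=1/3$ and $L>1$, then $\beta_K<\beta_c$ and the
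transition is discontinuous.

(b) If the transition is continuous then $\beta_K=\beta_c$, and the following hold
for small $\tau>0$.
\begin{itemize}
\item $\gamma=1/3$. As $\tau\to0$ we have $\zeta(\{0\})\to L$,
$\zeta(\{q_\beta\})\to1-L$ and $\tau/q_\beta\to1-L$.
\item $1/3<\gamma\le1$. The support of $\zeta$ is the whole interval $[0,q_\beta]$,
and $q_\beta\sim\tau$. The measure has a smooth density on $(0,q_\beta)$ and a single
atom, at $q_\beta$. Uniformly in $0<q<q_\beta$ as $\tau\to0$,
\begin{equation}\label{xq}
x(q)\sim Lq^{\theta}\quad(\gamma<1),\qquad
\ln x(q)\sim-\frac{\beta_c^2}{2Aq^2}\quad(\gamma=1).
\end{equation}
\item $\gamma>1$. The Parisi measure is exactly $\delta_\tau$.
\end{itemize}
For every $\gamma>1/3$ one has $P-P_0\sim-\tau^4/12$.

(c) For $\rho(\lambda)\propto(1-\lambda^2)^\gamma$ on $[-1,1]$ the transition is
continuous if and only if $\gamma\ge1/3$. For every $\gamma$ there are also spectra
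with a discontinuous transition.
\end{theorem}

The exponent also controls the small overlaps far from the transition.

\begin{theorem}\label{T2}
Let $\beta$ range over a compact subset of $(0,\infty)$. There is $u_0>0$ such that,
for every Parisi measure, the set $K=\supp\zeta\cap[0,u_0]$ has the following form.
\begin{itemize}
\item $\gamma<1/3$. Here $K=\{0\}$.
\item $1/3<\gamma\le1$. Here $K=[0,q_1]$ for some $q_1\ge0$. If $q_1>0$ then
$\beta\int_0^1x=\beta_c$ and $x$ is smooth on $(0,q_1)$. Moreover, as $q\to0$,
$x(q)\sim{\rm const}\cdot q^\theta$ for $\gamma<1$, and
$\ln x(q)\sim-{\rm const}/q^2$ for $\gamma=1$.
\item $\gamma>1$. Here $K$ has at most one point. If this point is positive then
$\beta\int_0^1x=\beta_c$.
\end{itemize}
\end{theorem}

These phases can be distinguished by a Gibbs average, namely the distribution of the
spin vector over the eigenvectors of $J$,
\begin{equation}
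n_N=\frac1N\sum_i\E\langle({\cal O}S)_i^2\rangle\,\delta_{\lambda_i}.
\end{equation}
A decomposition of this kind was studied heuristically for the SK model in
\cite{ds}, and was suggested for the present models in \cite{cdl}.

\begin{theorem}\label{T3}
(a) If $\gamma\le1$ or $\beta\le\beta_c$, the Parisi measure is unique. The measures
$n_N$ converge to $\omega(\lambda)\rho(d\lambda)$, with $\omega$ given by
Eq.~(\ref{omega}), and $\omega$ determines $\zeta$. If $1/3<\gamma<1$ and $q_1>0$ in
Theorem \ref{T2}, then
$\omega(\lambda)\sim{\rm const}\cdot(\lambda_+-\lambda)^{-(1+3\gamma)/2}$ at the edge.

(b) If $\gamma>1$, the transition is continuous and $\tau>0$ is small, then $n_N$
converges to a measure with an atom of mass $\tau-O(\tau^3)$ at $\lambda_+$.
\end{theorem}

Section II states the results that we use from the literature. Section III treats a
general spectrum, and Section IV proves Theorem \ref{T1}(c).

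\section{The Averaged Free Energy}

\subsection{Transforms of the Spectrum}

For $0<z<\beta_c$ let $s(z)>0$ solve $g_1(s)=z$, and put $s(z)=0$ for $z\ge\beta_c$.
Define
\begin{equation}
R(z)=\lambda_++s(z)-\frac1z .
\end{equation}
This function is analytic at $z=0$. For $z<\beta_c$ it is the function $G'$ of
\cite{cdl}. The annealed pressure, which is also the pressure of the spherical model,
is $P_0(\beta)=\frac12\int_0^\beta R$ \cite{gm}. Away from $\beta_c$,
\begin{equation}
R'(z)=\frac1{z^2}-k(z),\qquad
k(z)=\begin{cases}1/g_2(s(z)),&z<\beta_c,\\0,&z>\beta_c.\end{cases}
\end{equation}
On $(0,\beta_c)$ the function $k$ decreases to $k_c=1/g_2(0)$, which is positive
exactly when $\gamma>1$. So $R$ is continuously differentiable for $\gamma\le1$ and
has a corner at $\beta_c$ for $\gamma>1$. Since $g_1^2<g_2$ and $R'(0)$ is the
variance of $\rho$, on any bounded interval $R'$ lies between two positive constants.

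Rescaling $\lambda_+-\lambda$ by $s$ in the integrals $g_j$ gives, for $0<\gamma<1$
and $s\to0$,
\begin{equation}\label{gj}
g_2\sim a\gamma s^{\gamma-1},\qquad \frac{g_3}{g_2}\sim\frac{1-\gamma}{2s},\qquad
\frac{g_4}{g_3}\sim\frac{2-\gamma}{3s}.
\end{equation}
For $\gamma=1$ one has instead $g_2\sim A\ln(1/s)$, $g_3\sim A/(2s)$ and
$g_4\sim A/(6s^2)$.

For $0<\gamma\le1$ define the increasing function $\varphi$ on $(0,\infty)$ by
$\varphi(k(z))=\beta_c-z$, and put $\varphi(0)=0$. Differentiating with respect to $s$,
\begin{equation}
\varphi'(k)=\frac{g_2^3}{2g_3},\qquad
\frac{k\varphi''(k)}{\varphi'(k)}=\frac{3g_2g_4}{2g_3^2}-3,\qquad
-\frac{d\sqrt k}{dz}=\frac{g_3}{g_2^{5/2}} .
\end{equation}
Hence, for $0<\gamma<1$ and $k\to0$,
\begin{equation}\label{phi}
s\sim(a\gamma k)^{1/(1-\gamma)},\qquad
\varphi'(k)\sim\frac{s}{(1-\gamma)k^2},\qquad
\frac{k\varphi''}{\varphi'}\to\frac{2\gamma-1}{1-\gamma},
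\end{equation}
and
\begin{equation}\label{slope}
-\frac{d\sqrt k}{dz}\to0\quad(\gamma<1/3),\qquad
-\frac{d\sqrt k}{dz}\to\frac{\sqrt2}{\beta_c^2L}\quad(\gamma=1/3).
\end{equation}
For $\gamma=1$ we have $\ln\varphi'(k)\sim\ln s\sim-1/(Ak)$ and
$k\varphi''/\varphi'\to+\infty$. In all these cases $k\varphi'(k)\to0$. Note that the
limit of $k\varphi''/\varphi'$ exceeds $-1/2$ exactly when $\gamma>1/3$.

\subsection{The Single Site Problem}

Let $m$ be a probability measure on an interval $[0,t_*]$, and write $m(t)=m([0,t])$.
Let $\Phi$ solve the Parisi equation
\begin{equation}
\partial_t\Phi+\tfrac12\left(\Phi_2+m(t)\Phi_1^2\right)=0,\qquad
\Phi(t,y)=\ln\cosh y-t/2\quad(t\ge t_*),
\end{equation}
where $\Phi_j=\partial_y^j\Phi$. Let $dX_t=m(t)\Phi_1(t,X_t)dt+dW_t$ with $X_0=0$ and
$W$ a Brownian motion. Put
\begin{equation}
\ell(m)=\Phi(0,0),\qquad \Gamma_m(t)=\E\,\Phi_1(t,X_t)^2 .
\end{equation}
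If $h$ is the quantile function of $m$ we also write $\ell(h)$ and $\Gamma_h$. We use
three known facts.
\begin{itemize}
\item[(P1)] For fixed $t_*$ and $j\ge1$, the functions $\Phi_j$ are bounded uniformly
in $m$. They depend continuously on $m$ in the weak topology, uniformly in $(t,y)$, and
It\^o's formula applies to them. The function $\Phi$ is even in $y$, with
$|\Phi_1|\le1$ and $0<\Phi_2\le1$ \cite{ac1,ac2,jt}.
\item[(P2)] The functional $\ell$ is convex under mixtures of measures \cite{ac2,jt}.
Its derivative at $m$ in the direction $\tilde m-m$ is
$\frac12\int_0^\infty\Gamma_m(t)(\tilde m(t)-m(t))dt$ \cite{chen,jt2}.
\item[(P3)] As a function of the quantile $h$, the functional $\ell$ is Lipschitz in
$L^1$ and concave, with gradient $-\frac12\Gamma_h\circ h$. Thus for bounded,
nonnegative, nondecreasing $h$ and $\tilde h$,
\begin{equation}\label{tangent}
\ell(\tilde h)\le\ell(h)-\frac12\int_0^1(\Gamma_h\circ h)(\tilde h-h).
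\end{equation}
This is proved in Section 2 of \cite{cim} for step functions, and extends by
continuity. The concavity was found independently by Ho; see \cite{cim,oai}.
\end{itemize}
Along the process $X$, It\^o's formula gives
\begin{equation}\label{ito}
d\Phi_1=\Phi_2dW,\qquad d\Phi_2=\Phi_3dW-m\Phi_2^2dt,\qquad
d\Phi_3=\Phi_4dW-3m\Phi_2\Phi_3dt .
\end{equation}
In particular $\Gamma_m'=\E\Phi_2^2>0$. Since $|X_t|\to\infty$, the function
$\Gamma_m$ is an increasing bijection from $[0,\infty)$ to $[0,1)$. It depends
continuously on $m$, locally uniformly in $t$.

\subsection{The Variational Formula}

For a probability measure $\zeta$ on $[0,1]$ with quantile function $p$, put
\begin{equation}
D(r)=\int_r^1x(q)dq,\qquad
\Sigma(\zeta)=\sup_h\left\{\ell(h)+\frac12\int_0^1ph\right\}.
\end{equation}
The supremum is over nonnegative nondecreasing step functions or, equivalently by (P3),
over bounded ones. The main theorem of \cite{oai} states that, for any compactly
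supported $\rho$ and under the convergence assumptions made in the Introduction,
\begin{equation}\label{var}
P(\beta)=\inf_\zeta F_\beta(\zeta),\qquad
F_\beta(\zeta)=\Sigma(\zeta)+\frac\beta2\int_0^1R(\beta D(r))dr .
\end{equation}
The first term is weakly lower semicontinuous, and the second is continuous in
$(\beta,\zeta)$. So minimizers exist, and a limit of minimizers is a minimizer. By
Eq.~(\ref{tangent}) at $h=0$ we have $\Sigma(\delta_0)=0$, and therefore
$F_\beta(\delta_0)=P_0(\beta)$.

\section{The General Case}

\subsection{The Stationarity Conditions}

We do not know that $F_\beta$ is convex. We shall show nevertheless that each minimizer
is the Parisi measure of a Gaussian functional whose covariance is fixed
self-consistently. Let $\zeta$ be a minimizer. Call a measurable function $w$
\emph{admissible} if
\begin{equation}\label{adm}
w(r)=\frac1{D(r)^2}-\kappa(r),\qquad
\begin{cases}\kappa(r)=\beta^2k(\beta D(r))&\text{if }\beta D(r)\ne\beta_c,\\
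0\le\kappa(r)\le\beta^2k_c&\text{if }\beta D(r)=\beta_c,\end{cases}
\end{equation}
with the value $\beta^2R'(0)$ understood where $D=0$. Such a function lies between two
positive constants. For $\gamma\le1$ there is only one, and it is continuous. Define
$\xi$ by $\xi''=w$ and $\xi(0)=\xi'(0)=0$. Let $m$ be the image of $\zeta$ under $\xi'$,
let $t(u)$ be the inverse function of $\Gamma_m$, and put
\begin{equation}
U(q)=\int_0^q\left(t(u)-\xi'(u)\right)du,\qquad 0\le q<1 .
\end{equation}
We claim that, for some admissible $w$,
\begin{equation}\label{stat}
\text{every $q\in\supp\zeta$ satisfies $q<1$ and $t(q)=\xi'(q)$, and minimizes $U$ on
$[0,1)$.}
\end{equation}

First we show that $\Sigma$ is convex under mixtures. Given $h$, let $\bar h$ be
obtained by averaging $h$ over each interval on which $p$ is constant. Then
$\int ph=\int p\bar h$, and Eq.~(\ref{tangent}) at $\bar h$ gives
$\ell(h)\le\ell(\bar h)$. The supremum defining $\Sigma$ may therefore be restricted to
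$h=f\circ p$, with $f$ bounded, nonnegative and nondecreasing. For fixed $f$, the
expression $\ell(f_\#\zeta)+\frac12\int qf(q)\zeta(dq)$ is convex in $\zeta$ by (P2).
Hence so is the supremum.

Now differentiate $F_\beta$ along the segment from $\zeta$ to a measure $\tilde\zeta$
with $\Sigma(\tilde\zeta)<\infty$. At a corner of $R$ the right derivative is the larger
one, so
\begin{equation}
0\le\Sigma(\tilde\zeta)-\Sigma(\zeta)+\frac12\max_{w\ {\rm admissible}}
\int_0^1w\,(\tilde D-D)dr .
\end{equation}
The admissible functions form a convex weak$^*$ compact set. The expression being
maximized is continuous and affine in $w$, and convex in $\tilde\zeta$. By the minimax
theorem \cite{fan}, one $w$ works for every $\tilde\zeta$. Since
$\int w\tilde D=\xi(1)-\int\xi\,d\tilde\zeta$, it follows that $\zeta$ minimizes
$\Sigma(\tilde\zeta)-\frac12\int\xi\,d\tilde\zeta$.

Keep this $\xi$ fixed. The choice $h=\xi'\circ\tilde p$ in $\Sigma$ gives
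\begin{equation}\label{Pi}
\Pi(\tilde\zeta):=\ell(\xi'_\#\tilde\zeta)+\frac12\int(q\xi'(q)-\xi(q))\tilde\zeta(dq)
\le\Sigma(\tilde\zeta)-\frac12\int\xi\,d\tilde\zeta .
\end{equation}
Up to a constant, $\Pi$ is the usual Parisi functional. It is continuous, so it has a
minimizer $\zeta^\circ$. Let $\Gamma$ be the function $\Gamma_m$ for
$m=\xi'_\#\zeta^\circ$. By (P2), $\zeta^\circ$ is supported on the minimizers in $[0,1]$ of
\begin{equation}
\tilde U(q)=q\xi'(q)-\xi(q)-\int_0^{\xi'(q)}\Gamma(t)dt,\qquad
\tilde U'(q)=w(q)\left(q-\Gamma(\xi'(q))\right).
\end{equation}
Since $w>0$ and $0\le\Gamma<1$, every such minimizer satisfies $q=\Gamma(\xi'(q))<1$.
By Eq.~(\ref{tangent}), the function $h=\xi'\circ p^\circ$ then attains the supremum in
$\Sigma(\zeta^\circ)$. So Eq.~(\ref{Pi}) is an equality at $\zeta^\circ$, and
\begin{equation}
\Pi(\zeta)\le\Sigma(\zeta)-\frac12\int\xi\,d\zeta
\le\Sigma(\zeta^\circ)-\frac12\int\xi\,d\zeta^\circ=\Pi(\zeta^\circ).
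\end{equation}
We may therefore take $\zeta^\circ=\zeta$. Finally, Young's inequality gives
$U\ge\tilde U$, with equality wherever $q=\Gamma(\xi'(q))$. This proves (\ref{stat}).

\subsection{Expansion at Small Overlap}

We use $u=\Gamma_m(t)$ as the time variable. Evaluate the $\Phi_j$ at
$(t(u),X_{t(u)})$ and put
\begin{equation}
B(u)=\E\Phi_2^2,\qquad C(u)=\E\Phi_2^3,\qquad Y(u)=\E\Phi_3^2 .
\end{equation}
Then $t'=1/B$, and $m(t(u))=x(u)$ because $t=\xi'$ on the support of $\zeta$. From
Eq.~(\ref{ito}), $(\E\Phi_2)'=-x$. For $u\ge q_\beta$ we have $\Phi_2=1-\Phi_1^2$, so that
$\E\Phi_2=1-u$. It follows that $\E\Phi_2=D(u)$ for all $u$. Hence, almost everywhere,
\begin{equation}\label{U2}
U''(u)=\kappa(u)-v(u),\qquad
v=\frac1{D^2}-\frac1B=\frac{{\rm Var}\,\Phi_2}{D^2B}.
\end{equation}
The spectrum appears explicitly only in $\kappa$, and the Ising nature of the spins only
in $v$. The equation $\kappa=v$ is the analogue of the marginality condition of the SK
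model \cite{sd}.

For $t>0$ the variable $X_t$ has a positive density, by Girsanov's theorem. The function
$\Phi_2(t,\cdot)$ is positive and integrable, so it is not constant. Thus $v(u)>0$ and
$Y(u)>0$ for $u>0$. Equation (\ref{ito}) also gives
\begin{equation}\label{mom}
BB'=Y-2xC,\qquad BC'=\E[3\Phi_2\Phi_3^2-3x\Phi_2^4],\qquad
BY'=\E[\Phi_4^2-6x\Phi_2\Phi_3^2],
\end{equation}
and therefore
\begin{equation}\label{vprime}
v'=\alpha_0+x\alpha_1,\qquad \alpha_0=\frac Y{B^3},\qquad
\alpha_1=\frac2{D^3}-\frac{2C}{B^3}.
\end{equation}
By It\^o's formula and (P1), the expectation of any polynomial in the $\Phi_j$ is locally
Lipschitz in $u$. It is of class $C^{n+1}$ on any interval where $x$ is of class $C^n$.

Put $D_0=D(0)=\Phi_2(0,0)$ and $b=\Phi_4(0,0)$. At $u=0$ we have $B=D_0^2$, $C=D_0^3$ and
$Y=0$, so $v$, $\alpha_0$ and $\alpha_1$ vanish there. Equation (\ref{mom}) now yields
\begin{equation}
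\alpha_0'=\frac{b^2}{D_0^8}+O(u),\qquad
\alpha_1'=\frac{2x}{D_0^4}(3+3-6)+O(u)=O(u).
\end{equation}
With $c=b^2/(2D_0^8)$ we conclude that
\begin{equation}\label{vexp}
v=cu^2+O(u^3),\qquad v'=2cu+O(u^2),\qquad \alpha_1=O(u^2),
\end{equation}
and that $v''=2c+O(u)$ on any interval where $x$ is constant.

It remains to check that $b\ne0$. Start $X$ at $y>0$. By Eq.~(\ref{ito}),
$\Phi_3\exp(3\int m\Phi_2\,dt)$ is a martingale, and $\Phi_3$ vanishes when $X=0$. Taking
$t_*>0$ and stopping at the first zero of $X$, we get
\begin{equation}
-\Phi_3(0,y)\ge\E_y\left[\frac{2\tanh X_{t_*}}{\cosh^2X_{t_*}};\
X>0\text{ on }[0,t_*]\right].
\end{equation}
While $X$ is positive its drift lies in $[0,1]$. So the right side is at least a constant
times the probability that $y+W$ stays positive and ends in $[1,2]$. This probability is
of order $y$ as $y\to0$, and hence $b<0$.

For bounded $\beta$ the measures $m$ are carried by a fixed interval. By (P1) and
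compactness, $D_0$ and $c$ then lie between positive constants, and all the error terms
above are uniform. If $q_\beta\to0$ then $m\to\delta_0$, so $D_0\to1$, $b\to-2$ and
$c\to2$.

\subsection{The Support Near the Origin}

We now prove Theorem \ref{T2}. Recall that $U'$ vanishes at $0$ and on $\supp\zeta$. Let
$q_0$ be the smallest point of the support, so that $D=D_0$ on $[0,q_0]$.

Suppose that $\beta D_0>\beta_c$. Then $\kappa=0$ on a neighborhood of $[0,q_0]$, so $U$
is strictly decreasing there. This contradicts (\ref{stat}). Hence
\begin{equation}\label{chi}
\beta D_0\le\beta_c,\qquad \beta D(u)<\beta_c\quad\text{for }u>q_0 .
\end{equation}

For $\gamma\le1$ the function $U$ is of class $C^2$, and $U''\ge0$ on the support. In this
case $q_0=0$. Indeed, if $q_0>0$ then on $(0,q_0)$ the function $\kappa$ is constant and
$v'=\alpha_0>0$. Since $U''(q_0)\ge0$, we would have $U''>0$ on $(0,q_0)$, which
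contradicts $U'(0)=U'(q_0)=0$.

For $\gamma\le1$ put $\Omega=\sqrt\kappa-\sqrt v$. This function is continuous, has the sign
of $U''$, and is locally Lipschitz for $u>0$. By Eq.~(\ref{vexp}),
\begin{equation}\label{Om}
\Omega'(u)=-\beta^2x(u)\,\frac{d\sqrt k}{dz}\Big|_{z=\beta D(u)}-\sqrt c+O(u)
\quad\text{a.e.}
\end{equation}
We treat the ranges of $\gamma$ in turn, choosing $u_0$ small in each.

\begin{itemize}
\item {\bf $\gamma\le0$.} Here $\kappa\ge\beta^2k(\beta)>0$, while $v=O(u^2)$. So
$U''>0$ on $[0,u_0]$, and $K=\{0\}$.

\item {\bf $0<\gamma<1/3$.} At a zero of $\Omega$ in $(0,u_0]$ we have
$\kappa=v=O(u_0^2)$, so $\beta D$ is close to $\beta_c$. By Eqs.~(\ref{slope}) and
(\ref{Om}), $\Omega'\le-\sqrt c/2$ near that zero. Thus $\Omega$ stays negative after any
such zero, up to $u_0$. If $q\in K$ were positive, then $U'(0)=U'(q)=0$ would give a zero
of $\Omega$ in $(0,q)$, and hence $U''(q)<0$. This is impossible, so $K=\{0\}$.

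\item {\bf $1/3<\gamma\le1$.} By the definition of $\varphi$, the function $U''$ has the
sign of
\begin{equation}
\Psi(u)=\beta_c-\beta D(u)-\varphi\left(v(u)/\beta^2\right).
\end{equation}
Suppose that $u_1<u_2$ are points of $K$ with no point of $K$ between them. On
$(u_1,u_2)$ the function $x$ is constant and $D$ is affine. With $\varphi$ and its
derivatives evaluated at $k=v/\beta^2$,
\begin{equation}
\Psi''=-\frac{\varphi'}{\beta^2v}\left[\frac{k\varphi''}{\varphi'}v'^2+vv''\right]
=-\frac{4c^2u^2\varphi'}{\beta^2v}
\left[\frac{k\varphi''}{\varphi'}(1+O(u))+\frac12+O(u)\right].
\end{equation}
This is negative, because the limit of $k\varphi''/\varphi'$ exceeds $-1/2$. So $\Psi$ is
strictly concave on the gap and nonnegative at its ends. Then $U''>0$ on the gap, which
contradicts $U'(u_1)=U'(u_2)=0$. Hence $K$ is an interval $[0,q_1]$. Arguments of this
type are familiar for spherical models \cite{tal}.

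If $q_1>0$ then $\Psi=0$ on $[0,q_1]$. At $u=0$ this gives $\beta D_0=\beta_c$.
Differentiating and using Eq.~(\ref{vprime}), we find
\begin{equation}\label{xsol}
x=\frac{\varphi'(v/\beta^2)\,\alpha_0}{\beta^3-\varphi'(v/\beta^2)\,\alpha_1}
\qquad\text{on }(0,q_1).
\end{equation}
The denominator is close to $\beta^3$, since $\alpha_1=O(v)$ and $k\varphi'(k)\to0$. The
identity holds at first almost everywhere. It then holds everywhere, because the right
side is continuous and $x$ is monotone. If $x$ is of class $C^n$ then the right side is of
class $C^{n+1}$, so $x$ is smooth. Equations (\ref{phi}) and (\ref{vexp}) give, as $q\to0$
and uniformly in $\beta$,
\begin{equation}\label{xasy}
x(q)\sim\frac{2\beta}{(1-\gamma)c}\left(\frac{a\gamma c}{\beta^2}\right)^{1/(1-\gamma)}
q^\theta\quad(\gamma<1),\qquad
\ln x(q)\sim-\frac{\beta^2}{Acq^2}\quad(\gamma=1).
\end{equation}

\item {\bf $\gamma>1$.} Wherever $\beta D<\beta_c$ we have $\kappa\ge\beta^2k_c>0$, and
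hence $U''>0$ if also $u\le u_0$. By Eq.~(\ref{chi}), $K$ contains no point other than
$q_0$. If $0<q_0\le u_0$ and $\beta D_0<\beta_c$, then $U''>0$ on $(0,q_0)$ as well. This
contradicts $U'(0)=U'(q_0)=0$.
\end{itemize}
This completes the proof of Theorem \ref{T2}.

\subsection{Decomposition on the Eigenvectors}

We next prove Theorem \ref{T3}(a). Let $\psi$ be a Lipschitz function, and replace each
eigenvalue $\lambda$ by $\lambda+\epsilon\psi(\lambda)$. For small $|\epsilon|$ this map is
increasing, so Eq.~(\ref{var}) applies and gives a limit $P^\epsilon$. The finite $N$
pressures are convex in $\epsilon$, with derivative $\frac\beta2\int\psi\,dn_N$ at
$\epsilon=0$. A convex function that is touched from above by a differentiable function is
differentiable at the point of contact, with the same derivative. Therefore, if
$P^\epsilon\le Q(\epsilon)$ with equality at $0$, and $Q'(0)$ exists, then
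\begin{equation}\label{touch}
\lim_{N\to\infty}\frac\beta2\int\psi\,dn_N=Q'(0).
\end{equation}

Let $\zeta$ be any Parisi measure, and let $Q(\epsilon)$ be the value at $\zeta$ of the
perturbed functional. Suppose that $\gamma\le1$ or $\beta\le\beta_c$. Then
$0<\beta D(r)<\beta_c$ for $0<r<1$. This follows from Eq.~(\ref{chi}) with $q_0=0$ in the
first case, and from $D(r)\le1-r$ in the second. For $z<\beta_c$, implicit differentiation
gives
\begin{equation}
\partial_\epsilon R^\epsilon(z)\big|_{\epsilon=0}
=k(z)\int\frac{\psi(\lambda)\rho(d\lambda)}{(\lambda_++s(z)-\lambda)^2}.
\end{equation}
By monotonicity in the eigenvalues, $|R^\epsilon-R|\le|\epsilon|\sup|\psi|$. So we may
differentiate under the integral in Eq.~(\ref{var}). We obtain $n_N\to\omega\rho$, where
\begin{equation}\label{omega}
\omega(\lambda)=\int_0^1\frac{k(\beta D(r))\,dr}{\left(\lambda_+-\lambda+s(\beta D(r))\right)^2}.
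\end{equation}

The limit of $n_N$ does not depend on the choice of $\zeta$. Since $\omega$ is analytic for
$\lambda<\lambda_+$ and $\rho$ has a positive density near $\lambda_+$, all Parisi measures
give the same function $\omega$. Let $\nu$ be the law of $s(\beta D(r))$ when $r$ is uniform
on $(0,1)$. Then
\begin{equation}
\omega(\lambda)=\int_0^\infty dt\,t\,e^{-t(\lambda_+-\lambda)}
\int\frac{e^{-ts}}{g_2(s)}\,\nu(ds).
\end{equation}
Two Laplace inversions determine $\nu$. The function $s(\beta D(r))$ is nondecreasing in
$r$, so it is the quantile function of $\nu$. This determines $D$, and hence $\zeta$.

Finally let $1/3<\gamma<1$ and $q_1>0$. As $r\to0$ we have
$k(\beta D(r))=v(r)/\beta^2\sim cr^2/\beta^2$, and
$s(\beta D(r))\sim{\rm const}\cdot r^{2/(1-\gamma)}$ by Eq.~(\ref{phi}). The part of the
integral (\ref{omega}) away from $r=0$ stays bounded as $\lambda\to\lambda_+$. In the
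remaining part, rescale $r$ by $(\lambda_+-\lambda)^{(1-\gamma)/2}$. The rescaled integral
converges, because $4/(1-\gamma)>3$. The resulting power of $\lambda_+-\lambda$ is
$3(1-\gamma)/2-2=-(1+3\gamma)/2$, as claimed.

\subsection{The Annealed Case}

For $\zeta=\delta_0$ we have $m=\delta_0$ and $x\equiv1$, and Eqs.~(\ref{U2})--(\ref{vexp})
hold with $c=2$ whether or not $\delta_0$ is a minimizer. Let $t_0$ be the inverse of
$t\mapsto\E\tanh^2(t+\sqrt t\,Z)$, where $Z$ is a standard Gaussian variable. For
$\beta\le\beta_c$ the function $U$ becomes
\begin{equation}
V_\beta(q)=\int_0^q\left[t_0(u)-\beta R(\beta)+\beta R(\beta(1-u))\right]du .
\end{equation}
The corresponding function $\tilde U$ is twice the one step potential of \cite{cdl}. We need
the following rigorous form of the criterion given there.

Let $\beta_*$ be the supremum of the $\beta\le\beta_c$ for which $V_\beta\ge0$ on $[0,1)$.
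We claim that $0<\beta_*<\infty$, that $\delta_0$ is a Parisi measure exactly when
$\beta\le\beta_*$, so that $\beta_K=\beta_*$, and that
\begin{itemize}
\item[(i)] if $\beta_*<\beta_c$, the transition is discontinuous;
\item[(ii)] if $\beta_c<\infty$ and $V_{\beta_c}>0$ on $(0,1)$, the transition is continuous.
\end{itemize}

Put $e(z)=(zR(z))'=\lambda_++s-g_1/g_2$ for $z<\beta_c$. By the Cauchy-Schwarz inequality,
$de/ds=2-2g_1g_3/g_2^2<0$, so $e$ increases with $z$. Hence $V_\beta(q)$ is strictly
decreasing in $\beta$ for $q>0$, and $V_\beta>0$ on $(0,1)$ when $\beta<\beta_*$. If
$\beta_c=\infty$, then $zs(z)=sg_1(s)\to0$ as $z\to\infty$. Therefore, as $\beta\to\infty$,
\begin{equation}
V_\beta(q)\to\int_0^q\left(t_0(u)-\frac u{1-u}\right)du=-\int_0^q\!du\int_0^uv<0 .
\end{equation}
So $\beta_*$ is finite in all cases. By (\ref{stat}) and Eq.~(\ref{chi}), $\delta_0$ is not a
minimizer for $\beta>\beta_*$. For small $\beta$, any minimizer has $w<1\le1/B$. Then
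$U''>0$ everywhere and $\zeta=\delta_0$. In particular $\beta_*>0$.

We need two observations about $\beta$ close to a value $\beta_0\le\beta_c$.

First, if $\beta_0<\beta_c$ then $\kappa\ge\beta^2k(\beta)$ is bounded below. So $U''>0$ on a
fixed interval $[0,u_1]$, and no minimizer has a support point in $(0,u_1]$.

Second, suppose that $\delta_0$ is a minimizer at $\beta_0$ and that $V_{\beta_0}>0$ on
$(0,1)$. Then $q_\beta\to0$ as $\beta\to\beta_0$. To see this, note that $\delta_0$ is the only
minimizer at $\beta_0$, by Theorem \ref{T3}(a). So the minimizers converge to $\delta_0$. The
functions $w$ then converge boundedly on $(0,1)$, and $m\to\delta_0$. Hence
$U\to V_{\beta_0}$ locally uniformly on $[0,1)$. By (\ref{stat}), the point $q_\beta$ satisfies
$U(q_\beta)\le U(0)=0$. It also satisfies $q_\beta\le\Gamma_m(\xi'(1))$, which stays away from
$1$. Any limit point $q$ of $q_\beta$ therefore has $V_{\beta_0}(q)\le0$, and so $q=0$.

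Consider the set of $\beta\in(0,\beta_*)$ at which $\delta_0$ is a minimizer. It is nonempty
and closed, and the two observations show that it is open. It is therefore the whole
interval, and $\delta_0$ is also a minimizer at $\beta_*$ by continuity. The first observation
at $\beta_*$ gives (i), and the second at $\beta_c$ gives (ii).

We can now prove Theorem \ref{T1}(a). For $\gamma\le0$ we have $\beta_K<\infty=\beta_c$. For
$0<\gamma\le1/3$ take $\beta=\beta_c$ and $\zeta=\delta_0$, so that $\Omega(0)=0$. By
Eqs.~(\ref{slope}) and (\ref{Om}), as $u\to0$ the derivative $\Omega'(u)$ tends to $-\sqrt2$ if
$\gamma<1/3$, and to $\sqrt2(1/L-1)$ if $\gamma=1/3$. Under the stated conditions this limit is
negative. Thus $V_{\beta_c}<0$ at small positive $q$, so $\beta_K<\beta_c$ and (i) applies.

\subsection{Below a Continuous Transition}

Suppose that the transition is continuous. By (i), $\beta_K=\beta_c$. For small $\tau>0$ we have
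$0<q_\beta<u_0$, and $c\to2$ as $\tau\to0$. We prove Theorems \ref{T1}(b) and \ref{T3}(b).

\medskip\noindent{\bf The case $\gamma=1/3$.}
On $[0,q_\beta]$ we have $\beta(1-q_\beta)\le\beta D\le\beta_c$. Equations (\ref{slope}) and
(\ref{Om}) therefore give, uniformly on this interval,
\begin{equation}\label{Om3}
\Omega'=\sqrt2\,(x/L-1)+o(1)\quad\text{a.e.}
\end{equation}
On a gap of the support, $\Omega$ is nonnegative at both ends and vanishes somewhere inside.
So it has an interior minimum, at which $\Omega'=0$, and $x$ is constant on the gap. At almost
every point of the support we have $\Omega=0$, and hence also $\Omega'=0$. It follows that
$x=L+o(1)$ uniformly on $[0,q_\beta)$. This gives the masses of the two atoms.

Equation (\ref{Om3}) now reads $\Omega'=o(1)$. Since $\Omega$ has a zero in $(0,q_\beta)$, we get
$\Omega(0)=o(q_\beta)$. As $\varphi(k)$ is of order $\sqrt k$, this means
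$\beta_c-\beta D_0=o(q_\beta)$. Together with $D_0=1-(1-L+o(1))q_\beta$, it gives
$\tau/q_\beta\to1-L$.

\medskip\noindent{\bf The case $1/3<\gamma\le1$.}
Theorem \ref{T2} applies with $q_1=q_\beta$, and Eq.~(\ref{xasy}) becomes Eq.~(\ref{xq}). In
particular $x(0)=0$ and $x(q_\beta-)\to0$, so the only atom is at $q_\beta$. The identity
$\beta D_0=\beta_c$ reads $\tau=q_\beta-\int_0^{q_\beta}x$, whence $q_\beta\sim\tau$.

The pressure is convex in $\beta$. The argument leading to Eq.~(\ref{touch}) therefore gives
$P'(\beta)=\frac12\int_0^1e(\beta D(r))dr$, where $e(z)=\lambda_++s(z)-zk(z)$. On $[q_\beta,1]$
we have $D(r)=1-r$, and this part of the integral equals $(1-q_\beta)R(\beta(1-q_\beta))$.
Subtracting $P_0'=\frac12(\lambda_+-1/\beta)$ and using $\kappa=v$ on the support,
\begin{equation}
P'-P_0'=\frac{1-q_\beta}2\,s(\beta(1-q_\beta))
+\frac12\int_0^{q_\beta}\left[s(\beta D(r))-\frac{D(r)v(r)}\beta\right]dr .
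\end{equation}
On the support $k=O(\tau^2)$. Hence $s=O(\tau^{2/(1-\gamma)})=o(\tau^3)$ for $\gamma<1$, and $s$
is exponentially small for $\gamma=1$. Since $v\sim2r^2$, we obtain
$P'-P_0'\sim-\tau^3/(3\beta_c)$. Integrating from $\beta_c$ gives $P-P_0\sim-\tau^4/12$.

\medskip\noindent{\bf The case $\gamma>1$.}
By Theorem \ref{T2}, $\zeta=\delta_q$ with $\beta(1-q)=\beta_c$, that is $q=\tau$. Let $h$ solve
$\E\tanh^2(\sqrt h\,Z)=\tau$. Equation (\ref{tangent}) at the constant function $h$ shows that
$\Sigma(\delta_\tau)=\E\ln\cosh(\sqrt h\,Z)-h(1-\tau)/2$. Evaluating the second term of
Eq.~(\ref{var}), we find the exact result
\begin{equation}\label{RS}
P=P_0+\Delta(\tau),\qquad
\Delta(\tau)=\E\ln\cosh(\sqrt h\,Z)-\frac{h(1-\tau)}2
-\frac12\left[\frac\tau{1-\tau}+\ln(1-\tau)\right].
\end{equation}
Here $\Delta'=-\eta/2$, with $\eta=\tau/(1-\tau)^2-h$. Inverting
$\tau=h-2h^2+\frac{17}3h^3+O(h^4)$ gives $h=\tau+2\tau^2+\frac73\tau^3+O(\tau^4)$. So
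$\eta=\frac23\tau^3+O(\tau^4)$ and $\Delta\sim-\tau^4/12$.

To find the condensate, take $\psi$ equal to $1$ near $\lambda_+$ in the perturbation of
Section III\,D. The perturbed critical point is
$\beta_c^\epsilon=\int\rho(d\lambda)/(\lambda_+-\lambda+\epsilon(1-\psi))$, which is smooth in
$\epsilon$. Put $\tau^\epsilon=1-\beta_c^\epsilon/\beta$. The trial measure
$\delta_{\tau^\epsilon}$ gives the upper bound $Q(\epsilon)=P_0^\epsilon+\Delta(\tau^\epsilon)$,
where
\begin{equation}
2P_0^\epsilon=\beta(\lambda_++\epsilon)-1
-\int\ln\left[\beta\left(\lambda_+-\lambda+\epsilon(1-\psi)\right)\right]\rho(d\lambda).
\end{equation}
Equation (\ref{touch}) then determines the limit of $n_N$ away from $\lambda_+$, and the
normalization determines the rest:
\begin{equation}
n_N\to\left[\frac1{\beta(\lambda_+-\lambda)}+\frac\eta{\beta^2(\lambda_+-\lambda)^2}\right]
\rho(d\lambda)+\left[\tau-\frac{\eta\,g_2(0)}{\beta^2}\right]\delta_{\lambda_+}.
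\end{equation}
This proves Theorem \ref{T3}(b). It also follows from Eq.~(\ref{RS}) and $P_0''=R'/2$ that the
specific heat $\beta^2P''$ jumps by $\beta_c^2k_c/2$ at the transition. For $\gamma>1$ a
continuous transition is thus of second order in the sense of Ehrenfest.

\section{Examples}

It remains to prove Theorem \ref{T1}(c). We first derive a condition that involves only the
spectrum. If $\beta_c<\infty$ and
\begin{equation}\label{crit}
\left(1-\frac{g_1(s)}{\beta_c}\right)^3\le s\,g_1(s)\qquad\text{for all }s>0,
\end{equation}
then the transition is continuous.

For $\zeta=\delta_0$ we have $\Phi_2=1-\Phi_1^2$ and $\Phi_3=-2\Phi_1\Phi_2$, so that
$Y=4B-4C$. The Cauchy-Schwarz inequality gives $B^2\le CD=C(1-u)$. By Eq.~(\ref{mom}),
\begin{equation}
B'=4-\frac{6C}B\le4-\frac{6B}{1-u},\qquad B(0)=1 .
\end{equation}
The function $\bar B=1/(1+2u)$ has $\bar B(0)=1$ and, for $0<u<1$,
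\begin{equation}
\bar B'-4+\frac{6\bar B}{1-u}=\frac{2u+16u^3}{(1+2u)^2(1-u)}>0 .
\end{equation}
Hence $B<\bar B$, and so $t_0(u)>u+u^2$. On the other hand, put $u=1-g_1(s)/\beta_c$. Then
Eq.~(\ref{crit}) reads $\beta_cs\ge u^3/(1-u)$, and it gives
\begin{equation}
\beta_cR(\beta_c)-\beta_cR(\beta_c(1-u))=\frac u{1-u}-\beta_cs\le u+u^2 .
\end{equation}
Thus $V_{\beta_c}>0$ on $(0,1)$, and statement (ii) of Section III\,E applies.

\begin{itemize}
\item {\bf The densities $\rho\propto(1-\lambda^2)^\gamma$.} This family contains the
semi-square law of \cite{cdl} at $\gamma=0$ and the semi-circle law at $\gamma=1/2$. For
$\gamma<1/3$ the transition is discontinuous by Theorem \ref{T1}(a). Let $\gamma\ge1/3$.
Integration by parts, using $((1-\lambda^2)\rho)'=-2(\gamma+1)\lambda\rho$, gives
\begin{equation}
s(2+s)g_1'=2\gamma(1+s)g_1-(2\gamma+1).
\end{equation}
Letting $s\to0$, we find $T_c:=1/\beta_c=2\gamma/(2\gamma+1)\in[2/5,1)$. The function
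$u=1-T_cg_1$ then satisfies $s(2+s)u'=2\gamma((1+s)u-s)$.

Let $I(s)=T_cu^3/(s(1-u))$ be the ratio of the two sides of Eq.~(\ref{crit}). As
$s\to\infty$ we have $I=1-(3T_c-1)/s+O(s^{-2})<1$. At any point where $I=1$ we may substitute
$s=T_cu^3/(1-u)$ and $2\gamma=T_c/(1-T_c)$. This gives
\begin{equation}
s(2+s)I'=\frac{2\gamma(1-T_cu^2)(3-2u)-2(1-u)-T_cu^3}{1-u}
=\frac{5T_c-2+T_cu+T_c(1-3T_c)u^2}{1-T_c}.
\end{equation}
The last numerator is concave in $u$. It equals $5T_c-2\ge0$ at $u=0$ and
$(3T_c-1)(2-T_c)>0$ at $u=1$. So $I'>0$ wherever $I=1$. If $I$ took the value $1$, the largest
such point would have $I'\le0$, which is a contradiction. Hence Eq.~(\ref{crit}) holds and the
transition is continuous.

\item {\bf A rounded semi-square law.} Fix any $\gamma>0$ and let
$\rho_\epsilon\propto\min\{1,((1-\lambda)/\epsilon)^\gamma\}$ on $[-1,1]$. For the semi-square law
$\beta_c=\infty$, and Section III\,E provides $\beta$ and $q$ with $V_\beta(q)<0$. As
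$\epsilon\to0$, the critical point $\beta_c$ of $\rho_\epsilon$ tends to infinity, and its function
$R$ converges locally uniformly to that of the semi-square law. For small $\epsilon$ we therefore
have $\beta<\beta_c$ and still $V_\beta(q)<0$. So $\beta_K<\beta_c$ and the transition is
discontinuous. With Theorem \ref{T1}(a) for $\gamma\le0$, this completes the proof of Theorem
\ref{T1}.

\item {\bf The SK model.} Here $\gamma=1/2$, $A=1/\pi$ and $a=\beta_c=1$. Equation (\ref{xq})
gives $x(q)\sim2q$, which is Parisi's result near the transition \cite{parisi}.
\end{itemize}

\section{Conclusions}

We have classified the order that appears at a continuous transition of an $O(N)$ invariant
Ising spin glass, for every edge exponent $\gamma$. A finite spherical critical temperature is
not enough for a classical spin glass transition. Such a transition requires $\gamma\ge1/3$, and
this bound is attained. Between $\gamma=1/3$ and $\gamma=1$ the exponent of the Parisi function
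takes every positive value, and the linear law of the SK model is the single case $\gamma=1/2$.
A similar passage from full to one step breaking, as an exponent is varied, is known for random
manifolds \cite{mp}. For $\gamma>1$ there is a third kind of ordered phase, which is replica
symmetric in zero field and has a condensate at the edge of the spectrum. All of this comes from
comparing the two terms of Eq.~(\ref{U2}). The Ising term is quadratic in the overlap, while the
spectral term vanishes with exponent $(1-\gamma)/\gamma$ for $0<\gamma<1$ and does not vanish for
$\gamma>1$.

Several questions remain. Our statements about $\zeta$ concern the minimizer of
Eq.~(\ref{var}). Theorem \ref{T3} recovers it from a Gibbs average, but we have not proved that
it is the limiting law of the absolute overlap of the unperturbed system. Far below the
transition we control only the small overlaps, so further transitions are not excluded. In
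particular, it would be interesting to locate the temperature at which the condensed phase
breaks replica symmetry.

\end{document}
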